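\documentclass{amsart}
\usepackage{amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\rd{\mathrm{d}}
\def\ri{\mathrm{i}}
\def\cz{\mathbb{C}}
\def\gz{\mathbb{Z}}
\def\zp{\dot{\gz}}
\def\rz{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\gH{\mathfrak{H}}
\def\gh{\mathfrak{h}}
\def\dr{\,\mathrm{d}r}
\def\dx{\,\mathrm{d}x}
\def\dy{\,\mathrm{d}y}
\def\balpha{\bm{\alpha}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Strong Scott Conjecture]{The Strong Scott Conjecture in the
  Furry Picture: a Proof without Energy Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary proof of the theorem of Merz and Siedentop
  that the ground state density of a heavy atom in the Furry picture
  converges on the scale $Z^{-1}$ to the hydrogenic density. Instead
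  of using the Scott correction, we compare the ground state with the
  states obtained from it by removing or adding one electron.
\end{abstract}

\maketitle

\section{Introduction}

In a neutral atom of large atomic number $Z$ most electrons are found
at distances of order $Z^{-1/3}$ from the nucleus, where Thomas-Fermi
theory applies (Lieb and Simon \cite{LS}). The innermost ones are found
at distances of order $Z^{-1}$ and hardly notice the electronic
repulsion. Scott \cite{Scott} concluded that they contribute a term of
order $Z^2$ to the energy which can be read off from the hydrogen
spectrum. This was confirmed by Siedentop and Weikard \cite{SW1,SW2}
and Hughes \cite{Hughes}. The companion statement for the density is
the strong Scott conjecture of Lieb \cite{Lieb81}: on the scale
$Z^{-1}$ the density should converge to the sum of the squares of all
hydrogenic bound states. It was proven by Iantchenko et al \cite{ILS}.

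The innermost electrons are fast, so the question is most natural in a
relativistic model. For the Chandrasekhar operator it was answered by
Frank et al \cite{FMSS}. In the Furry picture the electrons are
restricted to the positive spectral subspace of the Coulomb-Dirac
operator. There the Scott correction is due to Handrek and Siedentop
\cite{HS} and the strong Scott conjecture to Merz and Siedentop
\cite{MS}. (See \cite{Review} for a survey.) Our aim is a simpler proof
of the latter result.

The proofs in \cite{ILS,FMSS,MS} are linear response arguments: a test
potential is added to the Hamiltonian and the energy is differentiated
with respect to its strength. In \cite{MS} this rests on three
substantial ingredients. The first is the Scott correction, more
precisely a chain of bounds from its proof in \cite{HS} together with a
correlation inequality. The second is a Feynman-Hellmann theorem for
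infinite sums of eigenvalues \cite{FMSS}. The third is a comparison of
fractional powers of the Coulomb-Dirac operator and of the Laplacian
beyond the form domain \cite{Sobolev}. Two simplifications are known.
Frank et al \cite{Short} replace the second ingredient by a virial
argument; they treat the Chandrasekhar operator in a fixed angular
momentum channel and still need the Scott correction. Frank and Merz
\cite{FM} obtain sharp bounds on the limiting density by direct
arguments; their work concerns the noninteracting problem.

We need none of the three ingredients. In units in which the innermost
electrons have energies of order one, the repulsion per electron is
$O(Z^{-2/3})$. A state with one electron less or one electron more
cannot have an energy below the ground state energy of the respective
ion. We show that these two observations already force the hydrogenic
bound states to be filled and the states of positive energy to be
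empty, with enough uniformity to sum over all angular momenta. Apart
from basic facts on the Coulomb-Dirac operator, the tools are the
inequalities of Hardy and Kato and the Pauli principle.

Several of the devices have predecessors. Testing the eigenvalue
equation in one variable and discarding the remaining electrons by the
variational principle goes back to M. and T. Hoffmann-Ostenhof
\cite{HO} and is the basis of Lieb's bound on the excess charge
\cite{Lieb84}. Trial states in which one orbital is annihilated are
familiar from the extended Koopmans theorem (Morrell et al \cite{MPL}).
The operator norm estimate in Section \ref{s:large} is in the spirit of
the $\sin\Theta$ theorem of Davis and Kahan \cite{DK}. The energy scale
$\kappa^{-2}$ in channel $\kappa$ and the absorption of the Coulomb
potential by Hardy's inequality in that channel are taken from
\cite{FMSS,MS}.

\section{Definitions \& main results}

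We fix $\gamma\in(0,1)$ and let the velocity of light be $c:=Z/\gamma$.
The letter $A$ denotes positive constants which depend only on
$\gamma$, and on their subscripts if there are any, and which may
change from line to line. We write $p:=-\ri\nabla$, $r:=|x|$,
$w_y(x):=|x-y|^{-1}$, and $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

Measuring lengths in units of $c^{-1}$ and energies in units of $c^2$
turns the Dirac operator $c\balpha\cdot p+c^2\beta-Z/|x|$ into
$$
D_\gamma:=\balpha\cdot p+\beta-\gamma/|x|\quad\text{in}\ L^2(\rz^3:\cz^4),
$$
for which we take Nenciu's self-adjoint realization \cite{Nenciu}. We set
$$
\Lambda:=\chi_{(0,\infty)}(D_\gamma),\qquad \gH:=\ran\Lambda,\qquad
F:=(D_\gamma-1)|_{\gH}.
$$
The spectral projections
$$
Q_t:=\chi_{(-\infty,t]}(F),\qquad R_t:=\chi_{(t,\infty)}(F),\qquad
P:=\chi_{(-\infty,0)}(F)
$$
are extended by zero to $\gH^\perp$. The Furry operator $H_N$ of $N$
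electrons is given by the quadratic form of
\begin{equation}
  \label{HN}
  \sum_{\nu=1}^NF_\nu+\frac1c\sum_{1\leq\nu<\mu\leq N}\frac1{|x_\nu-x_\mu|}
\end{equation}
on the $H^{1/2}$ functions in $\bigwedge^N\gH$. We write
$E_N:=\inf\sigma(H_N)$ and $E_0:=0$. Note that $c$ is determined by $Z$
also when $N\neq Z$.

By Matte and Stockmeyer \cite{Matte}, $E_Z$ is an eigenvalue of finite
multiplicity. As in \cite{MS} we consider the equal-weight mixture of
an orthonormal basis of its eigenspace. The one-particle density matrix
$\Gamma$ of this state commutes with rotations and satisfies
$0\leq\Gamma\leq\Lambda$ and $\tr\Gamma=Z$.

For $\kappa\in\zp:=\gz\setminus\{0\}$ let $\Pi_\kappa$ be the
projection onto the spin-orbit channel $\gh_\kappa$ (see Appendix
\ref{a:waves}). We denote the spin-summed density of an operator
$G\geq0$ by $\varrho_G$. The ground state densities $\rho$ and
$\rho_\kappa$ in atomic units, and the hydrogenic densities, are given by
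\begin{align*}
  c^{-3}\rho(x/c)&=\varrho_\Gamma(x),&
  c^{-3}\rho_\kappa(x/c)&=\varrho_{\Pi_\kappa\Gamma\Pi_\kappa}(x),\\
  \rho^H&=\varrho_P,& \rho^H_\kappa&=\varrho_{\Pi_\kappa P}.
\end{align*}
Test functions $U$ are measurable functions on $\rz_+$ which we
identify with $U(|x|)$. We require
\begin{equation}
  \label{U}
  |U|\leq A_U\sqrt{1+p^2}\ \text{ as forms in } L^2(\rz^3)
  \quad\text{and}\quad\int_1^\infty|U(r)|\dr<\infty.
\end{equation}

\begin{theorem}[Convergence in a fixed channel]
  \label{t:fixed}
  If $U$ satisfies \eqref{U} and $\kappa\in\zp$, then
  $$
  \lim_{Z\to\infty}\int_{\rz^3}c^{-3}\rho_\kappa(x/c)U(|x|)\dx
  =\int_{\rz^3}\rho^H_\kappa(x)U(|x|)\dx,
  $$
  and the right side converges absolutely.
\end{theorem}

\begin{theorem}[Convergence of the total density]
  \label{t:total}
  If $U$ satisfies \eqref{U} and $\int_1^\infty r^\theta|U(r)|\dr<\infty$
  for some $\theta>1/2$, then
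  $$
  \lim_{Z\to\infty}\int_{\rz^3}c^{-3}\rho(x/c)U(|x|)\dx
  =\int_{\rz^3}\rho^H(x)U(|x|)\dx,
  $$
  and the right side converges absolutely.
\end{theorem}

Our one-particle estimates also give pointwise bounds on the limits. We set
$$
\tau:=\sqrt{1-\gamma^2},\qquad\eta:=\min\{2\tau,\tfrac12\}.
$$

\begin{theorem}[Bounds on the hydrogenic densities]
  \label{t:hydro}
  For $x\neq0$,
  $$
  \rho_\kappa^H(x)\leq\frac A{|x|^2}
  \begin{cases}
    \min\{1,|x|^\eta\}&\text{if}\ |\kappa|\leq2,\\
    \min\{1,(|x|/\kappa^2)^3\}&\text{if}\ |\kappa|\geq3,
  \end{cases}
  $$
  and $\rho^H(x)\leq A\left(|x|^{\eta-2}\one_{\{|x|\leq1\}}
    +|x|^{-3/2}\one_{\{|x|>1\}}\right)$.
\end{theorem}

We add four remarks.

(1) Theorems \ref{t:fixed} and \ref{t:total} contain \cite[Theorems 1
and 2]{MS}. Indeed, we check in Appendix \ref{a:test} that all test
functions admitted there satisfy our hypotheses.

(2) Theorem \ref{t:hydro} contains \cite[Theorem 3]{MS}, since the
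parameter $s$ there obeys $2s-1\leq\eta$ and $4s-1\leq2$. The sharp
power at the origin for all $\gamma$ was found by Frank and Merz
\cite{FM}.

(3) In the setting of Theorem \ref{t:total} we actually show
$\||U|^{1/2}(\Gamma^{1/2}-P)\|_2\to0$. Hence the rescaled densities
converge in the norm of $L^1(\rz^3,|U|\dx)$.

(4) The proofs work for every rotation invariant mixture of ground
states. By averaging over rotations, Theorems \ref{t:fixed} and
\ref{t:total} therefore hold for any choice of ground states. Since we
use the eigenvalue equation, we do not cover approximate ground states,
which the linear response method can handle.

\section{One-particle estimates}

We use the following classical facts on $D_\gamma$.

First, $D_\gamma$ extends $D_0-\gamma/|x|$ from $H^1$, and the form
domain of $|D_\gamma|$ is $H^{1/2}$ (Nenciu \cite{Nenciu}, see also
Morozov and M\"uller \cite{MM}). Together with Kato's inequality this
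gives, on $\gH$ and for all $y\in\rz^3$,
\begin{equation}
  \label{form}
  \tfrac2\pi\Lambda w_y\Lambda\leq\Lambda\sqrt{1+p^2}\,\Lambda\leq A(F+1).
\end{equation}

Second, zero is not an eigenvalue of $F$ (Kalf \cite{Kalf}), and the
negative spectrum of $F$ in channel $\kappa$ consists of Sommerfeld's
eigenvalues
$$
\Bigl(1+\gamma^2\bigl(n+\sqrt{\kappa^2-\gamma^2}\bigr)^{-2}\Bigr)^{-1/2}-1,
$$
each of multiplicity $2|\kappa|$, where $n\geq0$ if $\kappa>0$ and
$n\geq1$ if $\kappa<0$ (Thaller \cite[Section 7.4]{Thaller}). There are
$2m^2$ eigenvalues with $n+|\kappa|=m$, and they are bounded from below
by $-Am^{-2}$. Thus $F\geq-\min\{1,A\kappa^{-2}\}$ in channel $\kappa$, and
\begin{equation}
  \label{sum}
  \tr F_-G\leq AN^{1/3}\quad\text{whenever}\ 0\leq G\leq\Lambda,\ \tr G\leq N.
\end{equation}

\subsection{States of low energy}

We write $\tilde f\in L^2(\rz_+:\cz^{4|\kappa|})$ for the vector of
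radial components of $f\in\gh_\kappa$. The standard inequalities
\eqref{hardy}--\eqref{bessel} for it are collected in Appendix
\ref{a:waves}.

\begin{lemma}
  \label{l:low}
  Let $f\in\ran\Pi_\kappa Q_1$ be normalized.
  \begin{enumerate}
  \item[(a)] If $|\kappa|\geq2$, then
    $\|pf\|^2\leq36(f,|F|f)+18(f,r^{-1}f)$.
  \item[(b)] If $|\kappa|\geq2$, $|\kappa|^{-1}\leq k\leq1$, and
    $f\in\ran Q_{k^2}$, then
    $$
    \|pf\|\leq Ak\quad\text{and}\quad
    |\tilde f(r)|^2\leq Ak\min\{1,kr/|\kappa|\}.
    $$
  \item[(c)] For every $\kappa$ we have
    $|\tilde f(r)|^2\leq A\min\{1,r^\eta\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) By \eqref{hardy}, $\|g/r\|\leq\frac23\|pg\|$ for
  $g\in\gh_\kappa\cap H^1$. By the Kato-Rellich theorem the domain of
  $D_\gamma$ in $\gh_\kappa$ is therefore $\gh_\kappa\cap H^1$. Since
  $D_0^2=p^2+1$, every $g\in H^1$ satisfies
  \begin{equation}
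    \label{square}
    \|pg\|^2=2(g,(D_0-1)g)+\|(D_0-1)g\|^2.
  \end{equation}
  We take $g=f$ and insert $(D_0-1)f=Ff+\gamma f/r$. Since $|F|\leq1$
  on $\ran Q_1$, we get
  $$
  \|pf\|^2\leq4(f,|F|f)+2(f,r^{-1}f)+2\|f/r\|^2.
  $$
  The last term is at most $\frac89\|pf\|^2$.

  (b) Here $(f,|F|f)\leq Ak^2$ and
  $(f,r^{-1}f)\leq\|f/r\|\leq2\|pf\|/|\kappa|\leq2k\|pf\|$. Thus (a)
  gives $\|pf\|\leq Ak$. The pointwise bound follows from
  \eqref{hardy} and \eqref{sobolev}.

  (c) For $|\kappa|\geq2$ use (b) with $k=1$. For $|\kappa|=1$ the
  radial form \eqref{radial} of $D_\gamma$ shows that
  $$
  \tilde f'=\frac1rM\tilde f+g,\qquad
  M=\begin{pmatrix}\kappa&\gamma\\-\gamma&-\kappa\end{pmatrix},\qquad
  \|g\|\leq\|f\|+\|D_\gamma f\|\leq3,
  $$
  where $M$ acts on each pair of radial components. Hence $\tilde f$ is
  bounded in $H^1(1,\infty)$, which settles the case $r\geq1$. The
  eigenvalues of $M$ are $\pm\tau$. The corresponding components of
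  $\tilde f$ and $g$ satisfy
  $$
  f_+(r)=r^\tau f_+(1)-\int_r^1(r/s)^\tau g_+(s)\,\rd s,\qquad
  f_-(r)=\int_0^r(s/r)^\tau g_-(s)\,\rd s.
  $$
  No multiple of $r^{-\tau}$ occurs in $f_-$ because
  $(f,r^{-1}f)<\infty$ by \eqref{form}. For $r\leq1$ we use
  $(r/s)^\tau\leq(r/s)^{\eta/2}$ in the first integral and
  $(s/r)^\tau\leq1$ in the second. The Schwarz inequality then yields
  $|f_\pm(r)|\leq Ar^{\eta/2}$.
\end{proof}

By \eqref{bessel}, the lemma implies
\begin{align}
  \label{dens1}
  \varrho_{\Pi_\kappa Q_1}(x)&\leq A|\kappa|\,r^{-2}\min\{1,r^\eta\}
  &&\text{for}\ \kappa\in\zp,\\
  \label{dens2}
  \varrho_{\Pi_\kappa Q_{k^2}}(x)&\leq A|\kappa|k\,r^{-2}\min\{1,kr/|\kappa|\}
  &&\text{for}\ |\kappa|\geq2,\ |\kappa|^{-1}\leq k\leq1.
\end{align}

\subsection{The Coulomb potential of $N$ electrons}

\begin{lemma}
  \label{l:coulomb}
  If $N\geq1$, $0\leq G\leq\Lambda$, and $\tr G\leq N$, then for all
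  $y\in\rz^3$
  $$
  \tr w_yG\leq A\,(\tr|F|G+N^{1/3}).
  $$
\end{lemma}

\begin{proof}
  We write $\Lambda=R_1+S+S'$ with $S:=(\Pi_1+\Pi_{-1})Q_1$ and
  $S':=Q_1-S$. By the Schwarz inequality it suffices to estimate the
  three diagonal blocks of $G$. The block $R_1GR_1$ is covered by
  \eqref{form}, since $F+1\leq2F$ on $\ran R_1$.

  For the second block we use
  $w_y\leq N^{-1}+w_y\one_{\{|x-y|<N\}}$. The right side of
  \eqref{dens1} is radially decreasing, so rearrangement gives
  $$
  \tr w_ySGS\leq1+A\int_0^N\min\{1,r^\eta\}\frac{\rd r}r\leq AN^{1/3}.
  $$

  Finally, let $G':=S'GS'$. By Lemma \ref{l:low}, $\tr p^2G'$ is finite
  and
  $$
  \tr p^2G'\leq36\tr|F|G+18\tr w_0G'.
  $$
  The negative eigenvalues of $p^2/36-w_y$ are $-9/m^2$ with
  multiplicity $4m^2$. Hence
  $$
  \tr w_yG'\leq\tfrac1{36}\tr p^2G'+AN^{1/3}.
  $$
  For $y=0$ the last two inequalities give
  $\tr p^2G'\leq A(\tr|F|G+N^{1/3})$. Inserting this into the second of
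  them proves the claim for all $y$.
\end{proof}

\section{Removing and adding an electron}

As usual, $a^*(f)$ and $a(f)$ denote the creation and annihilation
operators. Thus $a^*(f)\Phi$ is $\sqrt{N+1}$ times the antisymmetric
part of $f\otimes\Phi$ if $\Phi\in\bigwedge^N\gH$.

\begin{lemma}
  \label{l:energies}
  For $N\geq1$ we have $E_N\leq E_{N-1}\leq0$ and
  $E_{N+1}\geq E_N-AN^{-2/3}$.
\end{lemma}

\begin{proof}
  Let $\Phi\in\bigwedge^{N-1}\gH$ be a normalized finite linear
  combination of Slater determinants with orbitals in $H^{1/2}$. Such
  combinations span a form core. Since $\Pi_\kappa P$ has infinite
  rank, its range contains a normalized $f$ which is orthogonal to all
  these orbitals. Then $a^*(f)\Phi$ is normalized. Its energy is that
  of $\Phi$, plus $(f,Ff)\leq0$, plus a direct term, minus a
  non-negative exchange term. By Kato's inequality and Lemma
  \ref{l:low}(b), the direct term is at most
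  $c^{-1}N\sup_y(f,w_yf)\leq Ac^{-1}N/|\kappa|$. Letting
  $\kappa\to\infty$ gives $E_N\leq E_{N-1}$, and iteration gives
  $E_{N-1}\leq0$.

  Next, add the $N+1$ copies of $H_N$ obtained from $H_{N+1}$ by
  omitting one particle. Each one-particle term occurs $N$ times and
  each repulsion term $N-1$ times. Thus $(N+1)E_N\leq NE_{N+1}$. It
  remains to note that $E_N\geq-AN^{1/3}$ by \eqref{sum}.
\end{proof}

Since the repulsion is positive and $E_N\leq0$, \eqref{sum} shows that
$\sum_\nu|F_\nu|\leq H_N-E_N+AN^{1/3}$. Lemma \ref{l:coulomb} therefore
implies the form inequality
\begin{equation}
  \label{potential}
  \sum_{\nu=1}^N\frac1{|x_\nu-y|}\leq A\,(H_N-E_N+N^{1/3})
  \quad\text{in}\ \textstyle\bigwedge^N\gH,\ \text{uniformly in}\ y.
\end{equation}

From now on $Z\geq2$. We write $W:=\sum_{\nu\geq2}|x_1-x_\nu|^{-1}$ for
the repulsion felt by the first electron. Let $\psi$ be a normalized
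ground state of $H_Z$. Because $E_Z\leq0$, its total repulsion energy is
at most $AZ^{1/3}$ by \eqref{sum}. This and \eqref{potential} give
\begin{equation}
  \label{apriori}
  c^{-1}(\psi,W\psi)\leq AZ^{-2/3},\qquad
  \int_{\rz^3}\frac{\varrho_\Gamma(y)}{|y|}\dy\leq AZ^{1/3}.
\end{equation}
The form \eqref{HN} is invariant under permutations. Hence the
eigenvalue equation may be tested with any
$\Theta\in\gH\otimes\bigwedge^{Z-1}\gH$ that lies in $H^{1/2}$. It reads
\begin{equation}
  \label{eigen}
  (\Theta,(F_1+K)\psi)=-c^{-1}(\Theta,W\psi),\qquad K:=H_{Z-1}-E_Z,
\end{equation}
where $K$ acts on the last $Z-1$ electrons. By Lemma \ref{l:energies},
$K\geq H_{Z-1}-E_{Z-1}\geq0$.

\subsection{Positive energies are empty}

\begin{proposition}
  \label{p:empty}
  For $0<t\leq1$ we have $\tr FR_t\Gamma\leq AZ^{-1/3}/t$.
\end{proposition}

\begin{proof}
  It suffices to consider a pure ground state $\psi$. Let $\Theta$ be
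  obtained by applying $R_t$ to the first variable of $\psi$, and set
  $T:=(\Theta,(F_1+K)\Theta)$. This projection commutes with $F_1$ and
  $K$. So \eqref{eigen} and the Schwarz inequality give
  $$
  T^2\leq c^{-1}(\Theta,W\Theta)\cdot c^{-1}(\psi,W\psi).
  $$
  We apply \eqref{potential} to the last $Z-1$ electrons with $y=x_1$.
  Since $F\geq t$ on $\ran R_t$, we obtain
  $$
  c^{-1}(\Theta,W\Theta)\leq AZ^{-1}(\Theta,(K+Z^{1/3})\Theta)
  \leq AZ^{-2/3}\,T/t.
  $$
  With \eqref{apriori} this yields $T\leq AZ^{-4/3}/t$. Finally,
  $\tr FR_t\Gamma=Z(\Theta,F_1\Theta)\leq ZT$.
\end{proof}

\subsection{The occupation of a single orbital}

The effect of the repulsion on a single orbital is controlled by the
function
\begin{equation}
  \label{V}
  V(x):=\frac1Z\int_{\rz^3}\frac{\varrho_\Gamma(y)}{|x-y|^2}\dy.
\end{equation}

\begin{proposition}
  \label{p:orbital}
  Let $f$ be a normalized vector in the domain of $F$. Then
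  \begin{equation}
    \label{remove}
    \re(Ff,\Gamma f)\leq(f,\Gamma f)^{1/2}(f,Vf)^{1/2}.
  \end{equation}
  If $f\in\gh_\kappa$ and $Ff=\lambda f$ with $\lambda<0$, then
  \begin{equation}
    \label{add}
    1-(f,\Gamma f)\leq A_\kappa|\lambda|^{-1}Z^{-1/3}.
  \end{equation}
\end{proposition}

\begin{proof}
  By averaging and the Schwarz inequality, it suffices to prove both
  claims with $\Gamma$ and $V$ belonging to a pure ground state $\psi$.
  We may assume $(f,Vf)<\infty$ in \eqref{remove}.

  Let $\Phi\in\bigwedge^N\gH$ and $\Psi\in\bigwedge^{N+1}\gH$ lie in
  $H^{1/2}$. We claim that
  \begin{equation}
    \label{pauli}
    |(f\otimes\Phi,W\Psi)|
    \leq\sqrt N\int\|w_yf\|\,\|\Phi(y,\cdot)\|\,\|\Psi(y,\cdot)\|\dy,
  \end{equation}
  where the integration includes the sum over the spin. Indeed, by
  antisymmetry the left side equals
  $N|(f\otimes\Phi,|x_1-x_2|^{-1}\Psi)|$. For fixed $x_2=y$, the
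  function $\Psi$ is antisymmetric in its other $N$ variables. By the
  Pauli principle $\|a(g)\|\leq\|g\|$, its partial scalar product with
  $g=w_yf$ in the variable $x_1$ has norm at most
  $N^{-1/2}\|w_yf\|\|\Psi(y,\cdot)\|$. This proves \eqref{pauli}.

  If one of $\Phi,\Psi$ is $\psi$, then the integral in \eqref{pauli}
  is at most $(f,Vf)^{1/2}$ times the norm of the other one. This
  follows from the Schwarz inequality and
  $\int\|w_yf\|^2\|\psi(y,\cdot)\|^2\dy=(f,Vf)$.

  To remove an electron, set $\Phi:=a(f)\psi$, so that
  $\|\Phi\|^2=(f,\Gamma f)$. With $\Theta=\sqrt Zf\otimes\Phi$,
  equation \eqref{eigen} becomes
  $$
  (Ff,\Gamma f)+(\Phi,K\Phi)=-c^{-1}\sqrt Z\,(f\otimes\Phi,W\psi).
  $$
  Now \eqref{remove} follows from $K\geq0$, from \eqref{pauli} with
  $N=Z-1$, and from $Z/c<1$.

  To add an electron, set $\Psi:=a^*(f)\psi$, so that
  $\|\Psi\|^2=1-(f,\Gamma f)\leq1$. The eigenvalue equations of $f$ and
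  $\psi$ and \eqref{pauli} with $N=Z$ give
  \begin{align*}
    (E_{Z+1}-E_Z)\|\Psi\|^2
    &\leq(\Psi,(H_{Z+1}-E_Z)\Psi)\\
    &=\lambda\|\Psi\|^2+c^{-1}\sqrt{Z+1}\,(\Psi,W(f\otimes\psi))\\
    &\leq\lambda\|\Psi\|^2+2(f,Vf)^{1/2}.
  \end{align*}
  The left side is at least $-AZ^{-2/3}$ by Lemma \ref{l:energies}.
  Moreover, $|f(x)|^2\leq A_\kappa|x|^{-2}$ by \eqref{dens1}, and
  $\int|x|^{-2}|x-y|^{-2}\dx$ is a constant multiple of $|y|^{-1}$.
  Hence $(f,Vf)\leq A_\kappa Z^{-2/3}$ by \eqref{apriori}, and
  \eqref{add} follows.
\end{proof}

\section{Controlling large angular momenta}
\label{s:large}

\subsection{A majorant which is uniform in $Z$}

In channel $\kappa$ the function $V$ obeys Hardy's inequality up to a
logarithm. The proof uses only that $\varrho_\Gamma/Z$ is a radial
probability density.

\begin{lemma}
  \label{l:V}
  If $|\kappa|\geq2$ and $f\in\gh_\kappa\cap H^1$, then
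  $(f,Vf)\leq A\kappa^{-2}\log|\kappa|\,\|pf\|^2$.
\end{lemma}

\begin{proof}
  It suffices to consider, in place of $V$, the mean of $|x-y|^{-2}$
  over a sphere $|y|=s$. This mean is $r^{-2}\phi(r/s)$, where
  $$
  \phi(u):=\frac u2\log\frac{1+u}{|1-u|}
  \leq2+\log|\kappa|+\log_+\frac1{|\kappa||1-u|}.
  $$
  The last term is supported in $[\frac12,\frac32]$, and its integral
  with respect to $\rd u/u$ is at most $4/|\kappa|$. Thus
  $$
  \int_0^\infty\frac{\phi(r/s)}{r^2}|\tilde f(r)|^2\dr
  \leq(2+\log|\kappa|)\|f/r\|^2
  +\frac4{|\kappa|}\sup_{r>0}\frac{|\tilde f(r)|^2}r.
  $$
  The claim follows from \eqref{hardy} and \eqref{sobolev}.
\end{proof}

\begin{proposition}
  \label{p:tail}
  Let $U\geq0$, $\frac12<\theta<1$, and $|\kappa|\geq2$. Then
  $$
  \|U^{1/2}\Pi_\kappa Q_1\Gamma^{1/2}\|_2^2+\|U^{1/2}\Pi_\kappa P\|_2^2
  \leq A_\theta\frac{\log|\kappa|}{|\kappa|^{2\theta}}
  \int_0^\infty r^\theta U(r)\dr.
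  $$
\end{proposition}

\begin{proof}
  Let $I$ denote the integral on the right. Put $k_j:=2^{-j}$ and
  choose $J$ such that $1\leq|\kappa|k_J<2$. We decompose
  $\Pi_\kappa Q_1=S_0+\dots+S_J$ with
  $$
  S_j:=\Pi_\kappa(Q_{k_j^2}-Q_{k_{j+1}^2})\ \text{ for }j<J,\qquad
  S_J:=\Pi_\kappa Q_{k_J^2}.
  $$
  By \eqref{dens2} and $\min\{1,u\}\leq u^\theta$,
  \begin{equation}
    \label{HS}
    \|U^{1/2}S_j\|_2^2\leq A(|\kappa|k_j)^{1+\theta}|\kappa|^{-2\theta}I.
  \end{equation}
  Since $\Pi_\kappa P\leq S_J$, this takes care of the second term in
  the claim. For the first one we show
  \begin{equation}
    \label{opnorm}
    \|S_j\Gamma S_j\|\leq A(|\kappa|k_j)^{-2}\log|\kappa|.
  \end{equation}
  For $j=J$ this is clear from $\Gamma\leq1$. For $j<J$ let
  $f\in\ran S_j$ be a normalized eigenvector for the largest eigenvalue
  $m^2$ of the compact operator $S_j\Gamma S_j$, where we may assume
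  $m>0$. Since also $Ff\in\ran S_j$, we have
  $(Ff,\Gamma f)=m^2(Ff,f)\geq m^2k_j^2/4$. By \eqref{remove}, Lemma
  \ref{l:V}, and Lemma \ref{l:low}(b),
  $$
  m^2k_j^2/4\leq m\,(f,Vf)^{1/2}
  \leq A\,m\,k_j|\kappa|^{-1}\sqrt{\log|\kappa|},
  $$
  which is \eqref{opnorm}. Combining \eqref{HS} and \eqref{opnorm} we find
  \begin{align*}
    \|U^{1/2}\Pi_\kappa Q_1\Gamma^{1/2}\|_2
    &\leq\sum_{j=0}^J\|U^{1/2}S_j\|_2\,\|S_j\Gamma^{1/2}\|\\
    &\leq A\Bigl(\frac{I\log|\kappa|}{|\kappa|^{2\theta}}\Bigr)^{1/2}
      \sum_{j=0}^J(|\kappa|k_j)^{(\theta-1)/2}.
  \end{align*}
  The last sum is geometric and bounded by $A_\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:hydro}}

This subsection is not needed for the convergence results. The bound
for $|\kappa|\leq2$ is contained in \eqref{dens1}, and
$\rho_\kappa^H(x)\leq Ar^{-2}$ for $|\kappa|\geq3$ is \eqref{dens2}
with $k=|\kappa|^{-1}$.

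For the cubic bound let $|\kappa|\geq3$ and let $f\in\ran\Pi_\kappa P$
be a normalized finite linear combination of eigenfunctions. Their
radial components are products of $r^{\sqrt{\kappa^2-\gamma^2}}$,
polynomials, and decaying exponentials \cite[Section 7.4]{Thaller}, so
$g:=f/r\in H^1$. Lemma \ref{l:low}(b) and \eqref{hardy}, applied to $f$
and to $Ff$, give $\|g\|\leq A\kappa^{-2}$ and
$\|r^{-1}Ff\|\leq A\kappa^{-4}$. Moreover,
$$
(D_0-1)g=r^{-1}Ff+\gamma g/r+\ri r^{-2}(\balpha\cdot x)g.
$$
The last term has the same norm as $g/r$, and its scalar product with
$g$ is purely imaginary. Hence \eqref{square} and \eqref{hardy} yield
$$
\|pg\|^2\leq A\kappa^{-2}\bigl(\kappa^{-4}+|\kappa|^{-1}\|pg\|\bigr)
+\bigl(A\kappa^{-4}+\tfrac45\|pg\|\bigr)^2,
$$
and so $\|pg\|\leq A|\kappa|^{-3}$. By \eqref{hardy} and
\eqref{sobolev}, $|\tilde f(r)|^2=r^2|\tilde g(r)|^2\leq Ar^3|\kappa|^{-7}$.
Now \eqref{bessel} gives the cubic bound for finitely many eigenspaces,
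and then for $\rho_\kappa^H$ by monotone convergence. The bound on
$\rho^H$ follows from
$\sum_\kappa\min\{1,(r/\kappa^2)^3\}\leq A\min\{r^3,r^{1/2}\}$.\qed

\section{Proof of the strong Scott conjecture}

By linearity we may assume $U\geq0$. We note two consequences of the
form bound in \eqref{U}. Testing it with dilates of a fixed bump
function gives $\int_{L/2}^LU(r)\dr\leq A_U$ for $0<L\leq1$. Hence
\begin{equation}
  \label{origin}
  \int_0^1r^\varepsilon U(r)\dr<\infty\quad\text{for all}\ \varepsilon>0.
\end{equation}
Furthermore, by \eqref{form} and Proposition \ref{p:empty}, we have for
$0<t\leq1$
\begin{equation}
  \label{high}
  \|U^{1/2}R_t\Gamma^{1/2}\|_2^2\leq A_U\tr(F+1)R_t\Gamma
  \leq A_Ut^{-2}Z^{-1/3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
  The operator $B:=U^{1/2}\Pi_\kappa Q_1$ is Hilbert-Schmidt by
  \eqref{dens1}, \eqref{origin}, and \eqref{U}. The two integrals in
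  the theorem are $\|U^{1/2}\Pi_\kappa\Gamma^{1/2}\|_2^2$ and
  $\|U^{1/2}\Pi_\kappa P\|_2^2<\infty$. So it suffices to show
  \begin{equation}
    \label{goal}
    \lim_{Z\to\infty}\|U^{1/2}\Pi_\kappa(\Gamma^{1/2}-P)\|_2=0.
  \end{equation}
  For $0<t\leq1$ we write
  $$
  \Gamma^{1/2}-P=Q_{-t}(\Gamma^{1/2}-1)
  +(Q_t-Q_{-t})(\Gamma^{1/2}-P)+R_t\Gamma^{1/2}.
  $$
  Since $(1-\Gamma^{1/2})^2\leq1-\Gamma$ and
  $\|\Gamma^{1/2}-P\|\leq1$, the norm in \eqref{goal} is at most
  $$
  \|B\|\bigl(\tr\Pi_\kappa Q_{-t}(1-\Gamma)\bigr)^{1/2}
  +\|B(Q_t-Q_{-t})\|_2+\|U^{1/2}R_t\Gamma^{1/2}\|_2.
  $$
  As $Z\to\infty$, the first term vanishes by \eqref{add}, because
  $\Pi_\kappa Q_{-t}$ projects onto finitely many eigenfunctions. The
  third term vanishes by \eqref{high}. The second term does not depend
  on $Z$. It tends to zero as $t\to0$, because zero is not an
  eigenvalue of $F$ and therefore $Q_t-Q_{-t}\to0$ strongly.
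\end{proof}

\begin{proof}[Proof of Theorem \ref{t:total}]
  We may assume $\theta<1$. By \eqref{origin},
  $\int_0^\infty r^\theta U\dr<\infty$. The integrals in the theorem
  are $\|U^{1/2}\Gamma^{1/2}\|_2^2$ and $\|U^{1/2}P\|_2^2$. The latter
  is finite by Theorem \ref{t:fixed} and Proposition \ref{p:tail}. Let
  $L\geq2$. Since $U$ commutes with all $\Pi_\kappa$, we have
  \begin{multline*}
    \|U^{1/2}(\Gamma^{1/2}-P)\|_2^2
    \leq\sum_{|\kappa|<L}\|U^{1/2}\Pi_\kappa(\Gamma^{1/2}-P)\|_2^2\\
    +3\|U^{1/2}R_1\Gamma^{1/2}\|_2^2
    +A_{U,\theta}\sum_{|\kappa|\geq L}\frac{\log|\kappa|}{|\kappa|^{2\theta}},
  \end{multline*}
  where we split $\Gamma^{1/2}-P=R_1\Gamma^{1/2}+Q_1\Gamma^{1/2}-P$
  for $|\kappa|\geq L$ and used Proposition \ref{p:tail}. The first two
  terms vanish as $Z\to\infty$ by \eqref{goal} and \eqref{high}. The
  last one vanishes as $L\to\infty$, since $\theta>1/2$.
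\end{proof}

\appendix

\section{Partial wave analysis}
\label{a:waves}

We refer to Thaller \cite[Section 4.6]{Thaller} for the orthogonal
decomposition $L^2(\rz^3:\cz^4)=\bigoplus_{\kappa\in\zp}\gh_\kappa$. The
space $\gh_\kappa$ consists of the functions
$$
f(x)=\frac1r\sum_{m=-|\kappa|+1/2}^{|\kappa|-1/2}
\left(f_m^+(r)\Phi^+_{\kappa,m}(x/r)+f_m^-(r)\Phi^-_{\kappa,m}(x/r)\right),
$$
where the $\Phi^\pm_{\kappa,m}$ are the orthonormal spherical Dirac
spinors. The map $f\mapsto\tilde f:=(f_m^\pm)$ is unitary onto
$L^2(\rz_+:\cz^{4|\kappa|})$. The projection $\Pi_\kappa$ commutes with
$D_\gamma$, $p^2$, rotations, and radial functions. With the sign
convention of \cite{MS}, $D_\gamma$ acts on each pair $(f_m^+,f_m^-)$ as
\begin{equation}
  \label{radial}
  \begin{pmatrix}
    1-\gamma/r&-\partial_r-\kappa/r\\
    \partial_r-\kappa/r&-1-\gamma/r
  \end{pmatrix}.
\end{equation}

Let $f\in\gh_\kappa\cap H^1$. The orbital angular momenta occurring in
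$f$ are $|\kappa|-1$ and $|\kappa|$. Hence $\|\tilde f'\|\leq\|pf\|$,
and Hardy's inequality gives
\begin{equation}
  \label{hardy}
  \|f/r\|\leq(|\kappa|-\tfrac12)^{-1}\|pf\|\leq2|\kappa|^{-1}\|pf\|.
\end{equation}
Moreover,
\begin{equation}
  \label{sobolev}
  |\tilde f(r)|^2\leq2\int_0^r|\tilde f||\tilde f'|
  \leq2\min\bigl\{\|f\|,\,r\,\|f/|\cdot|\|\bigr\}\,\|pf\|.
\end{equation}

Finally, let $S\leq\Pi_\kappa$ be a projection which commutes with
rotations, and suppose that $|\tilde f(r)|^2\leq b(r)\|f\|^2$ for all
$f\in\ran S$. Each of the $4|\kappa|$ components of $\tilde f(r)$ is
then a linear functional on $\ran S$ of norm at most $b(r)^{1/2}$. By
Bessel's inequality, an orthonormal basis $(f_n)$ of $\ran S$ satisfies
\begin{equation}
  \label{bessel}
  4\pi r^2\varrho_S(x)=\sum_n|\tilde f_n(r)|^2\leq4|\kappa|\,b(r).
\end{equation}

\section{Test function spaces}
\label{a:test}

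The test functions in \cite{MS} are sums $U_1+U_2$, where $rU_1$ is
bounded and has compact support in $[0,\infty)$. The second summand
belongs to a class $\cD_\gamma^{(0)}$ in the case of a fixed channel,
and to $\cD_\gamma^{(0)}\cap\cD$ in the case of the total density. By
Kato's inequality, $U_1$ satisfies the hypotheses of both our theorems.

By definition, every $U_2\in\cD_\gamma^{(0)}$ is integrable on
$(1,\infty)$ and satisfies
$$
\int_0^\infty\min\{1,r\}^{2s'-1}|U_2(r)|^{2s}\dr<\infty
\quad\text{for some}\ \tfrac12<s'<s\leq1.
$$
This remains true with $s$ in place of $s'$. We deduce the form bound
in \eqref{U} by operator monotonicity, as in \cite{FMSS}. Let
$h:=1-\partial_r^2$ in $L^2(\rz_+)$ with Dirichlet boundary condition.
The sine transform and the Schwarz inequality give
$$
|u(r)|^2\leq\frac2\pi\int_0^\infty\frac{\sin^2(kr)}{(1+k^2)^s}\,\rd k\;(u,h^su)
\leq A_s\min\{1,r\}^{2s-1}(u,h^su).
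$$
Therefore $|U_2|^{2s}\leq A_{U_2}h^s$. Since roots are operator monotone,
$$
|U_2|\leq A_{U_2}h^{1/2}\leq A_{U_2}\bigl(h+\ell(\ell+1)r^{-2}\bigr)^{1/2}
$$
for every orbital angular momentum $\ell$, with a constant independent
of $\ell$. This is the form bound in \eqref{U}.

By definition, every $U_2\in\cD$ satisfies
$\sup_{R\geq1}R^{4s-1}\int_{R^2}^\infty|U_2(r)|\dr<\infty$ for some
$s>1/2$. Summing over dyadic intervals shows that
$\int_1^\infty r^\theta|U_2(r)|\dr<\infty$ for
$\frac12<\theta<2s-\frac12$. This is the additional hypothesis of
Theorem \ref{t:total}.

\end{document}
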